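\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\D}{\mathbf D}
\newcommand{\Gs}{\mathscr G}
\newcommand{\Hs}{\mathscr H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lo}{\mathrm{ll}}
\newcommand{\mult}{\mathrm m}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
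\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{The Dieudonn\'e modules that occur in $p$-towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cais proved that in an unramified pro-$p$ tower of curves in characteristic $p$, the local--local Dieudonn\'e modules of the Jacobians are free and self-dual over the group rings. We prove the converse. Over an algebraically closed field of odd characteristic $p$, every free, principally polarized, local--local Dieudonn\'e module over a finite $p$-group comes from an unramified cover. In characteristic $2$ this is false. In every characteristic, these modules are exactly the ones that come from weakly ramified covers, and weak ramification is necessary and sufficient for freeness and control in a tower. As applications, we show that the exponent in Cais's asymptotic formula takes only two values, determine all bounded sequences of $a$-numbers in unramified $\ZZ_p$-towers for odd $p$, and construct unramified abelian towers whose $a$-numbers obey no polynomial formula.
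\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with Witt ring $W$ and Frobenius $\sigma$. Fix also a pro-$p$ group $\Gamma$ with a basis $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ of open normal subgroups. A \emph{$\Gamma$-tower} is a compatible system of Galois covers $X_n\to X_0$ of smooth, projective, geometrically connected curves over $k$, with groups $\Gamma/\Gamma_n$, unramified outside a finite set $\Sigma\subset X_0$. We put no condition on the inertia groups.

Let $\Gs_n$ be the $p$-divisible group of the Jacobian of $X_n$. Its \'etale, multiplicative and local--local parts have contravariant Dieudonn\'e modules $\D_n^\star$, for $\star\in\{\et,\mult,\lo\}$. Pullback of line bundles makes these into inverse systems. Following Cais \cite{Cais}, we set
\[
\D^\star:=\varprojlim_n\D_n^\star,\qquad \Lambda_n:=W[\Gamma/\Gamma_n],\qquad \Lambda:=\varprojlim_n\Lambda_n,\qquad I_n:=\ker(\Lambda\to\Lambda_n).
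\]
For a curve $X$, we write $g_X$, $\gamma_X$ and $a(X)$ for its genus, $p$-rank and $a$-number, and put $h_X:=g_X-\gamma_X$.

When $\Sigma=\emptyset$, Cais proved that $\D^{\lo}$ is a free, self-dual $\Lambda$-module of rank $2h_{X_0}$, and that it satisfies \emph{control}: $\Lambda_n\otimes_\Lambda\D^{\lo}\simeq\D_n^{\lo}$ \cite[Theorems A and B]{Cais}. He deduced an asymptotic formula for the orders of $p$-torsion subgroup schemes of $\Gs_n^{\lo}$ in $p$-adic Lie towers. Cais and Ulmer \cite{CU} later found restrictions on Ekedahl--Oort types and $a$-numbers in unramified $\ZZ/p\ZZ$-covers. Cais and Lewis \cite{CL} described the Newton polygons in unramified $\ZZ_p$-towers.

These results are all necessary conditions. They do not say which operators $F$ and $V$ actually occur, or whether curves impose restrictions beyond freeness and duality. Our main result, Theorem \ref{B}, answers this question. Over an algebraically closed field the question concerns only the local--local part. The other two parts are determined by the maximal pro-$p$ quotient of $\pi_1(X_0)$, which is free of rank $\gamma_{X_0}$ by Shafarevich's theorem \cite[Theorem 1.9]{Crew}.

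To state the results, we name the structure that Cais's theorem provides. Let $*$ be the anti-involution $g\mapsto g^{-1}$ of a group ring.

\begin{defn}
Let $G$ be a finite $p$-group or $G=\Gamma$. A \emph{polarized $G$-module} is a finite \emph{free} left $W[\![G]\!]$-module $M$ with the following data:
\begin{itemize}
\item operators $F$ and $V$, semilinear over $\sigma$ and $\sigma^{-1}$ and commuting with $G$, with $FV=VF=p$;
\item a perfect pairing $M\times M\to W[\![G]\!]$, linear in the first variable, with $(y,x)=-(x,y)^*$ and $(Fx,y)=\sigma(x,Vy)$.
\end{itemize}
It is \emph{local--local} if $F$ and $V$ are topologically nilpotent.
\end{defn}

For finite $G$, such a pairing is the same as a $G$-invariant principal polarization $\langle\cdot,\cdot\rangle$ of the Dieudonn\'e module $M$, through $(x,y)=\sum_g\langle x,gy\rangle g$.

We first find the exact hypothesis for freeness. Recall that a Galois cover is \emph{weakly ramified} if its second lower ramification groups are trivial. For a finite nonempty set $S\supseteq\Sigma$ of closed points of $X_0$, let $S_n$ be its reduced preimage in $X_n$. Let $\D_{n,S}^{\mult}$ be the multiplicative part of the Dieudonn\'e module of the generalized Jacobian with modulus $S_n$, and let $\D_{n,S}^{\et}$ be its dual. As in \cite{Cais}, their limits under Picard and dual Albanese functoriality are denoted $\D_S^{\mult}$ and $\D_S^{\et}$.

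\begin{thmx}\label{A}
Let $\{X_n\}$ be any $\Gamma$-tower.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item every $X_n\to X_0$ is weakly ramified;
\item every $\D_n^{\lo}$ is free over $\Lambda_n$;
\item $\D^{\lo}$ is finite free over $\Lambda$ and satisfies control.
\end{enumerate}
In that case $\D^{\lo}$ is a local--local polarized $\Gamma$-module of rank $2h_{X_0}$.
\item The modules $\D_S^{\mult}$ and $\D_S^{\et}$ are free of rank $\gamma_{X_0}+\deg S-1$. They are dual to each other and satisfy control.
\item We have $\varprojlim^1\D_n^{\mult}=0$. If $\Sigma=\emptyset$ and some $k$-point of $X_0$ splits completely in the tower, then for each $n$ there is an exact sequence
\[
0\to H_2(\Gamma_n,W)\to(\D^{\mult})_{\Gamma_n}\to\D_n^{\mult}\to H_1(\Gamma_n,W)\to0 .
\]
\end{enumerate}
\end{thmx}

In \cite{Cais}, part (ii) is proved for unramified and for totally ramified towers, and the questions answered by (iii) are left open. These two parts follow quickly from Nakajima's theorem \cite{Nak}. The link between weak ramification and projectivity in (i) is familiar from coherent cohomology \cite{Kock}. Most of our work goes into the converse.

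\begin{thmx}\label{B}
Let $k$ be algebraically closed and let $G$ be a finite $p$-group. Let $\Hs$ be a principally quasi-polarized local--local $p$-divisible group over $k$, with an action of $G$ preserving the polarization. The following are equivalent:
\begin{enumerate}
\item The Dieudonn\'e module of $\Hs$ is free over $W[G]$.
\item There is a weakly ramified $G$-cover $Y\to X$ of smooth projective connected curves over $k$ with $J_Y[p^\infty]^{\lo}\simeq\Hs$, compatibly with $G$ and the polarizations.
\end{enumerate}
If $|G|$ is odd, they are also equivalent to:
\begin{enumerate}[resume]
\item There is an unramified such cover, with $X$ of any given sufficiently large genus.
\end{enumerate}
\end{thmx}

Theorem \ref{B} prescribes an isomorphism class of $p$-divisible groups, and such classes vary in continuous families. For $G=1$, earlier existence results obtained from the boundary of the moduli space of curves prescribe discrete invariants, such as the $p$-rank \cite{FvdG} or a Newton polygon with $h_X\le4$ \cite{Pries}. For towers we obtain the following.

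\begin{thmx}\label{C}
Let $k$ be algebraically closed, $p$ odd, and $\Gamma$ topologically finitely generated. Let $M$ be any local--local polarized $\Gamma$-module.
\begin{enumerate}
\item For each $n$, there is an unramified $\Gamma$-tower with $\D^{\lo}/I_n\D^{\lo}\simeq M/I_nM$ as polarized $\Gamma/\Gamma_n$-modules.
\item If $\Gamma=\ZZ_p$ and $\dim_kM/(F,V)M<\infty$, the tower can be chosen so that also $\D^{\lo}/p\D^{\lo}\simeq M/pM$, compatibly with $\Gamma$, $F$ and $V$. This prescribes the group schemes $\Gs_m^{\lo}[p]$ for all $m$ at once.
\end{enumerate}
\end{thmx}

It is natural to ask for these statements with $p=2$, or with $n=\infty$ in (i). Both strengthenings are false.

\begin{thmx}\label{Dthm}
Let $k$ be algebraically closed.
\begin{enumerate}
\item If $p=2$, then $a(Y)$ is even for every unramified double cover $Y\to X$. There is, however, a local--local polarized $\ZZ/2\ZZ$-module with $a$-number $1$.
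\item If $p$ is odd and $k$ has infinite transcendence degree, there is a local--local polarized $\ZZ_p^2$-module which is not $\D^{\lo}$ for any unramified tower.
\end{enumerate}
\end{thmx}

We turn to growth formulas. Let $J$ be a proper ideal of $\ZZ_p[\![F,V]\!]$ containing $p$. Let $\Gs_n^{\lo}[J]$ be the subgroup scheme whose Dieudonn\'e module is the largest quotient of $\D_n^{\lo}$ killed by $J$. For an unramified tower with $\Gamma$ uniform of dimension $d$, \cite[Corollary 1.4]{Cais} places $\log_p|\Gs_n^{\lo}[J]|$ between $\mu p^{\delta n}$ and $\nu p^{\delta n}$, up to lower order terms. Here $0\le\delta\le d$, and $0<\mu\le\nu$ are real constants.

\begin{cor}\label{growth}
Let $\Gamma$ be uniform of dimension $d\ge1$, with $\Gamma_n=\Gamma^{p^n}$, and let $\{X_n\}$ be an unramified $\Gamma$-tower with $X_0$ not ordinary. There is an integer $r\ge0$ with
\[
\frac{a(X_0)}{d}\,p^{(d-1)n}\ \le\ \log_p|\Gs_n^{\lo}[J]|\ =\ r\,p^{dn}+O(p^{(d-1)n}).
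\]
Thus $\delta\in\{d-1,d\}$, and if $\delta=d$ one may take $\mu=\nu=r$. If $p$ is odd and $k$ is algebraically closed, both values of $\delta$ occur with $J=(F,V)$, for every such $\Gamma$.
\end{cor}

\begin{cor}\label{anumbers}
Let $k$ be algebraically closed and $p$ odd, and filter $\ZZ_p^d$ by the subgroups $p^n\ZZ_p^d$.
\begin{enumerate}
\item The bounded sequences $a(X_n)$ that occur in unramified $\ZZ_p$-towers are exactly the sequences $\sum_i\min(m_i,p^n)$, where $(m_i)$ is a finite list of positive integers in which each odd integer appears an even number of times.
\item Let $f\in k[\![x_1,\dots,x_d]\!]$ define an isolated singularity, and assume $f(-x)=f(x)$. There is an unramified $\ZZ_p^d$-tower with
\[
a(X_n)=\dim_k k[\![x_1,\dots,x_d]\!]/(f,x_1^{p^n},\dots,x_d^{p^n})\qquad\text{for all }n\ge0.
\]
\end{enumerate}
\end{cor}

Take $p=5$ and $f=x_1^4+x_2^4+x_3^4+x_4^4$. By a computation of Han and Monsky \cite{HM}, we get an unramified $\ZZ_5^4$-tower with
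\[
a(X_n)=\frac{168\cdot125^n-107\cdot3^n}{61}.
\]
So $a$-numbers need not be eventually polynomial in $p^n$ and $n$. This contrasts with Wan's theorem on class numbers in $\ZZ_p^d$-towers over finite fields \cite{Wan}.

\begin{remark}
We do not determine which modules come from \emph{unramified} covers when $p=2$ and $G\ne1$. Nor do we address whether $\mu=\nu$ when $\Gamma$ is nonabelian and $\delta=d-1$.
\end{remark}

The proof of Theorem \ref{B} has two steps. In \S\ref{sec:degen} we show that $\Hs$ is, to any given precision, the local--local part of the generic fiber of an equivariant deformation of $E^N[p^\infty]$. Here $E$ is a supersingular elliptic curve and $N$ is large. The idea is to produce the equations of $\Hs$ as a Schur complement, as one realizes a transfer function in linear systems theory. In \S\ref{sec:graph} we show that every such deformation comes from smoothing $N$ copies of $E$ glued along a doubled complete graph.

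\section{Preliminaries}

\subsection{Towers of modules}

Put $\Omega:=\Lambda/p\Lambda$ and $\Omega_n:=\Lambda_n/p\Lambda_n$. The following lemma shows that control is a formal consequence of freeness.

\begin{lem}\label{control}
Let $\{M_n,\rho\}$ be an inverse system of $\Lambda$-modules, with $M_n$ free over $\Lambda_n$ of finite rank $r$ independent of $n$. Suppose that for $m\le n$ there is a $W$-linear map $\iota:M_m\to M_n$ with $\iota\rho=\sum_{g\in\Gamma_m/\Gamma_n}g$. Then $M:=\varprojlim M_n$ is free of rank $r$ over $\Lambda$, and $\Lambda_n\otimes_\Lambda M\simeq M_n$.
\end{lem}

\begin{proof}
Since $M_n$ is free, the norm of $\Gamma_m/\Gamma_n$ maps $\Lambda_m\otimes_{\Lambda_n}M_n$ isomorphically onto a $W$-direct summand of $M_n$. Hence $\Lambda_m\otimes_{\Lambda_n}M_n\to M_m$ is a split injection of $W$-modules. The ranks agree, so it is bijective. By Nakayama's lemma, a basis of $M_0$ now lifts to compatible bases of all the $M_n$.
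\end{proof}

\subsection{Polarized Dieudonn\'e modules}

In this subsection the ground field is algebraically closed. We use principal polarizations to identify covariant and contravariant Dieudonn\'e modules. Tuples of module elements are written as columns, and $A^*$ is the conjugate transpose of a matrix $A$ over $W[\![G]\!]$. The maximal ideal of $W[\![G]\!]$ is denoted $\rr$.

\begin{lem}\label{transversal}
A polarized $G$-module $M$ has even rank $2h$. It contains a tuple $x=(x_1,\dots,x_h)$ with all $(x_i,x_j)\in\rr$, such that $x\cup Fx$ and $x\cup Vx$ are both bases. If $Vx=Ax+BFx$, then $M/(F,V)M$ is the cokernel of the square matrix $A\bmod p$.
\end{lem}

\begin{proof}
The space $\overline M=M/\rr M$ is the reduction of the principally polarized Dieudonn\'e module $M_G$. So $F\overline M=\ker V$ and $V\overline M=\ker F$ are Lagrangian. The Lagrangian Grassmannian is irreducible, so some Lagrangian $L$ is transverse to both. Then $FL=F\overline M$ and $VL=V\overline M$. Let $x$ lift a basis of $L$, and apply Nakayama's lemma. Modulo $p$, the module $FM$ is spanned by $Fx$ and $VM$ is spanned by $Vx$, which gives the last claim.
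\end{proof}

Now let $G$ be finite, and let $\Xi$ be a finite set on which $G$ acts freely. For a ring $R$, let $\Sym_\Xi(R)$ be the set of symmetric $\Xi\times\Xi$ matrices $T$ over $R$ with $T_{gv,gw}=T_{v,w}$ for all $g\in G$. For $T\in\Sym_\Xi(W)$, let $D(T)$ be the free $W$-module with symplectic basis $e_v,f_v$ for $v\in\Xi$, so that $\langle e_v,f_w\rangle=\delta_{vw}$. Let $G$ permute the indices, and set
\[
Fe=f,\qquad Ff=\sigma(T)f-pe,\qquad Ve=Te-f,\qquad Vf=pe.
\]
One checks on the basis that $D(T)$ is a polarized $G$-module. Over the Dieudonn\'e ring, it is presented by the generators $e_v$ and the relations
\begin{equation}\label{relation}
(F+V)e=Te.
\end{equation}
In particular, $D(T)/(F,V)D(T)$ is the cokernel of $T\bmod p$.

Choosing orbit representatives in $\Xi$ identifies $T$ with a Hermitian matrix over $W[G]$. If the entries of this matrix lie in $\rr$, then $D(T)$ is local--local. By passage to the limit, a Hermitian matrix $T$ over $\Lambda$ defines a polarized $\Gamma$-module $D(T)$.

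\begin{prop}\label{normal}
For finite $G$, every polarized $G$-module $M$ is isomorphic to some $D(T)$.
\end{prop}

\begin{proof}
Take $x$ as in Lemma \ref{transversal}, and choose a tuple $y$ such that the matrix $(x,y)$ is the identity. The involution $*$ permutes the standard $W$-basis of $\mathrm M_h(W[G])$, and $W$ is torsion free. Hence we can write $(x,x)=A-A^*$ and $(y,y)=B-B^*$. The reduction of $A$ modulo $\rr$ is symmetric. After subtracting a symmetric matrix over $W$, we may assume $A\in\mathrm M_h(\rr)$.

By iteration, the equation $Z=A+ZBZ^*$ has a solution $Z\in\mathrm M_h(\rr)$. Then
\[
(x+Zy,x+Zy)=(A-Z+ZBZ^*)-(A-Z+ZBZ^*)^*=0.
\]
So we may assume $(x,x)=0$. It follows that $(Fx,Fx)=0$ and that $Q:=(x,Fx)$ is invertible.

Replacing $x$ by $Ux$ replaces $Q$ by $UQ\sigma(U)^*$. The endomorphism $U\mapsto(\sigma(U)^*)^{-1}$ of the connected algebraic group $\mathrm{GL}_h((W/p^m)[G])$ has square $\sigma^2$. By the Lang--Steinberg theorem, the equation $UQ\sigma(U)^*=1$ has a finite nonempty set of solutions modulo each $p^m$. It therefore has a solution over $W[G]$, and we may assume $Q=1$.

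The elements $e_{(g,i)}:=gx_i$ and $f_v:=Fe_v$ now form a symplectic $W$-basis. Since $\langle e_w,Ve_v\rangle=\sigma^{-1}\langle f_w,e_v\rangle=-\delta_{vw}$, we have $Ve=Te-f$ for a $G$-invariant matrix $T$. The identity $\langle Ve_v,Ve_w\rangle=0$ says that $T$ is symmetric. The remaining formulas follow from $FV=VF=p$.
\end{proof}

The next lemma is a form of the crystalline boundedness principle; compare \cite{Vasiu}.

\begin{lem}\label{determined}
Let $M$ be a polarized $G$-module, with $G$ finite. There is an integer $m$ with the following property. If $M'$ is a polarized $G$-module and $M'/p^m\simeq M/p^m$, compatibly with $G$, $F$ and the pairings, then $M'\simeq M$.
\end{lem}

\begin{proof}
Let $\uu$ be the $W$-module of skew-adjoint $W[G]$-endomorphisms of $M$, and put $\varphi(Z)=FZF^{-1}$. Then $\varphi(\uu)\subseteq p^{-1}\uu$. There is a $c\ge0$ with $p^c\uu\subseteq(1-\varphi)\uu$. Indeed, by the Dieudonn\'e--Manin theorem, each isoclinic part of $\uu[1/p]$ has a lattice $L$ with $L\subseteq(1-\varphi)L$. For nonzero slope one sums a geometric series in $\varphi$ or $\varphi^{-1}$. For slope zero one uses that $1-\sigma$ is surjective on $W$.

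Take $m=2c+6$. Lift the given isomorphism to identify $M'$ with $M$ as a $W[G]$-module. Then $\langle x,y\rangle'=\langle x,ay\rangle$ with $a$ self-adjoint and $a\equiv1\bmod p^m$. Transporting $M'$ by $\exp(\frac12\log a)$ makes the pairings equal, and gives $F'\equiv F\bmod p^{m-1}$. Thus $F'=\exp(Z)F$ with $Z\in p^j\uu$, for some $j\ge2c+4$.

Choose $Y\in p^{j-c}\uu$ with $(1-\varphi)Y=Z$. Then
\[
\exp(-Y)F'\exp(Y)=\exp(-Y)\exp(Z)\exp(\varphi Y)\,F.
\]
The factor in front of $F$ is an isometry congruent to $1$ modulo $p^{2(j-c-1)-1}$, hence modulo $p^{j+1}$. Repeating this step gives a convergent product of isometries which conjugates $F'$ to $F$.
\end{proof}

\subsection{Displays and stable curves}\label{sec:facts}

We recall three standard constructions.

\smallskip\noindent\emph{Displays.}
A display over a ring $R$ of characteristic $p$ is specified by a finite free $W(R)$-module $P=P_0\oplus P_1$ and a $\sigma$-linear isomorphism $F\oplus F_1:P_0\oplus P_1\to P$ \cite{Zink}. Lau constructs a functor from $p$-divisible groups over $R$ to displays which commutes with base change and duality. Over a perfect field it gives the covariant Dieudonn\'e module, with $F_1=V^{-1}$. It restricts to an equivalence between infinitesimal $p$-divisible groups and nilpotent displays, and both conditions can be checked on geometric fibers \cite[\S2.2 and Theorem C]{Lau}.

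\smallskip\noindent\emph{Sewing.}
Let $R$ be a complete noetherian local ring. Suppose we are given finitely many smooth projective curves over $R$, with disjoint sections carrying formal parameters. Suppose the sections are grouped into pairs $\alpha$, and each pair is given an element $t_\alpha\in\mm_R$. Formal patching produces a flat projective nodal curve over $R$, functorially in these data. Modulo each power of $\mm_R$, it is the complement of the sections glued to the rings $R[\![x,y]\!]/(xy-t_\alpha)$, where $x$ and $y$ are the parameters of the pair $\alpha$. See \cite[\S2]{IN} and \cite{HS}.

\smallskip\noindent\emph{The abelian part of a Jacobian.}
Let $R$ also be regular, and let $\mathcal Y/R$ be a stable curve with smooth generic fiber $Y$. Modulo each power of $\mm_R$, the group $\Pic^0(\mathcal Y)$ is canonically an extension of an abelian scheme by a torus. These abelian schemes come from a principally polarized abelian scheme $\mathcal B/R$. Its closed fiber is the product of the polarized Jacobians of the normalized components. The group $J_Y[p^\infty]$ has a canonical filtration whose graded pieces are a multiplicative group, the generic fiber of $\mathcal B[p^\infty]$, and an \'etale group. The Weil pairing of $J_Y$ induces that of $\mathcal B$ on the middle piece. See \cite[Chapter II, \S\S1--2 and Chapter III, \S\S5--8]{FC}.

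\section{Proofs}

\subsection{Freeness and control}

\begin{prop}\label{weak}
Let $\pi:Y\to X$ be a Galois cover whose group $G$ is a $p$-group. Then $M_Y:=\D(J_Y[p^\infty]^{\lo})$ is free over $W[G]$ if and only if $\pi$ is weakly ramified. Its rank is then $2h_X$.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. Subtracting twice the Deuring--Shafarevich formula from the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2h_Y=2|G|h_X+\sum_{P\in Y}\sum_{i\ge2}(|G_{P,i}|-1).
\end{equation}
Suppose $M_Y$ is free. Its rank is $2h_X$, because $M_Y^G[1/p]\simeq M_X[1/p]$. Hence the sum in \eqref{RH} vanishes.

Conversely, suppose $\pi$ is weakly ramified. Let $N_Y\subseteq H^0(Y,\Omega^1_Y)$ be the subspace on which the Cartier operator is nilpotent. It has dimension $h_Y=|G|h_X$. An invariant element of $N_Y$ is $\pi^*\eta$ for a rational form $\eta$ on $X$. At a point of ramification index $e$ the different has exponent $2e-2$, so $\eta$ has at most simple poles. A power of the Cartier operator kills $\eta$, so its residues vanish. Thus $N_Y^G=\pi^*N_X$.

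The injective hull of $N_Y$ is therefore $k[G]^{h_X}$, and comparing dimensions shows that $N_Y$ is free. By Oda's theorem \cite[Corollary 5.11]{Oda}, $M_Y/p$ is an extension of $N_Y^\vee$ by $N_Y$. So $M_Y/p$ is free over $k[G]$. Since $M_Y$ is $W$-free, it is free over $W[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\pi:X_n\to X_m$, the composite $\pi^*\pi_*$ is the norm of $\Gamma_m/\Gamma_n$. This holds on Jacobians, and on the generalized Jacobians with moduli $S_n$ and $S_m$ \cite[\S2.3]{Cais}. It supplies the maps $\iota$ of Lemma \ref{control} for all the systems in (i) and (ii). It also shows that the pairings $\sum_g\langle x,gy\rangle g$ are compatible as $n$ varies. Once freeness and control are known, their limits are perfect.

Part (i) now follows from Proposition \ref{weak} and Lemma \ref{control}; the implication (c)$\Rightarrow$(b) is clear.

For (ii), $\D_{n,S}^{\mult}/p$ is the part of $H^0(X_n,\Omega^1(S_n))$ on which the Cartier operator is bijective \cite[\S2.4]{Cais}. By \cite[Theorem 1]{Nak}, this is free over $\Omega_n$ of rank $\gamma_{X_0}+\deg S-1$, with no hypothesis on the inertia groups. So Lemma \ref{control} applies to $\D_{n,S}^{\mult}$ and to its dual.

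For (iii), finite $W$-modules are linearly compact, so $\varprojlim^1$ vanishes on every inverse system of them \cite[Th\'eor\`eme 7.1]{Jensen}. Let $S$ consist of the split point. The exact sequences
\[
0\to\D_n^{\mult}\to\D_{n,S}^{\mult}\to\Lambda_n\to W\to0
\]
of \cite[\S3.2]{Cais} then give an exact sequence $0\to\D^{\mult}\to\D_S^{\mult}\to I_0\to0$. Taking continuous $\Gamma_n$-homology and using (ii), we get
\[
0\to H_1(\Gamma_n,I_0)\to(\D^{\mult})_{\Gamma_n}\to\D_{n,S}^{\mult}\to(I_0)_{\Gamma_n}\to0.
\]
From $0\to I_0\to\Lambda\to W\to0$ we see that $H_1(\Gamma_n,I_0)=H_2(\Gamma_n,W)$, and that the kernel of $(I_0)_{\Gamma_n}\to\Lambda_n$ is $H_1(\Gamma_n,W)$. The module $\D_n^{\mult}$ is the preimage of this kernel in $\D_{n,S}^{\mult}$, which gives the result.
\end{proof}

\subsection{Degeneration to a superspecial group}\label{sec:degen}

From now on $k$ is algebraically closed. Let $K$ be an algebraic closure of $k(\!(\tau)\!)$, with its absolute value $|\cdot|$. Call a matrix over $W(K)$ \emph{small} if every entry is a Teichm\"uller lift $[c]$ with $|c|<1$.

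\begin{prop}\label{degeneration}
Let $G$ be finite, let $M$ be a local--local polarized $G$-module over $k$, and let $m\ge1$. There are a finite free $G$-set $\Xi$ with $|\Xi|\ge2$ and a small matrix $T\in\Sym_\Xi(W(K))$ such that
\[
D(T)^{\lo}/p^m\simeq M_K/p^m,
\]
compatibly with $G$, $F$, $V$ and the pairings. Here $M_K:=W(K)\otimes_WM$.
\end{prop}

By Proposition \ref{normal}, we may write $M=D(T_0)$ with $T_0\in\Sym_{\Xi_0}(W)$. Let $\mathcal D$ be the $(F,V)$-adic completion of the Dieudonn\'e ring of $K$, and put $z:=F+V$. For $i\ge0$ put $b_i:=F^i$ and $b_{-i}:=V^i$, so that $\mathcal D=\prod_{i\in\ZZ}W(K)b_i$. This ring has an anti-involution which fixes $W(K)$ and exchanges $F$ and $V$.

A \emph{block} consists of a finite free $G$-set $\Xi_1$, a small $G$-invariant $\Xi_1\times\Xi_0$ matrix $C$, and a small matrix $\Theta\in\Sym_{\Xi_1}(W(K))$ that is invertible over $W(K)$. To a block we attach the $\Xi_0\times\Xi_0$ matrix over $\mathcal D$
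\[
\Phi:=C^t(z-\Theta)^{-1}C=-\sum_{j\ge0}C^t\Theta^{-1}(z\Theta^{-1})^jC.
\]
It is Hermitian, so
\[
\Phi=\Phi_0+\sum_{j\ge1}(\Phi_jF^j+V^j\Phi_j^t),
\]
where the $\Phi_j$ are $G$-invariant matrices over $W(K)$ and $\Phi_0$ is symmetric. Since $FV=VF=p$, we have
\begin{equation}\label{Phij}
\Phi_j\equiv-C^t\,\Theta^{-1}\sigma(\Theta^{-1})\cdots\sigma^j(\Theta^{-1})\,\sigma^j(C)\pmod p.
\end{equation}

\begin{lem}\label{blocks}
For every $N\ge1$ there is a block with $\Phi_0\equiv T_0$ and $\Phi_1\equiv\dots\equiv\Phi_N\equiv0$ modulo $p^m$.
\end{lem}

\begin{proof}
Let $P$ be the group of tuples $(\Phi_0,\dots,\Phi_N)$ of $G$-invariant matrices over $W(K)$ with $\Phi_0$ symmetric. Taking the disjoint union of two blocks adds their matrices $\Phi$. The tuples that come from blocks therefore form a subgroup of the torsion group $P/p^mP$. We claim that it is the whole group. It suffices to show that its image $\overline P$ in $P/pP$ is everything.

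Let $x,y\in K$ satisfy $|y|\ge1$ and $0<|x|<|y|^{-1/p}$. Choose $s$ with $s^{p+1}=x/y$, and put $\kappa=x/s$. Then $|s|<1$. Also $|\kappa|<1$, because $\kappa^{p+1}=x^py$. Note that $\kappa s=x$ and $\kappa s^{-p}=y$. For $\xi\in k^{\Xi_0}$, consider the block
\[
\Xi_1=G,\qquad\Theta=[s^{p-1}]\cdot1,\qquad C_{g,v}=[\kappa\,\xi_{g^{-1}v}].
\]
By \eqref{Phij}, it has
\[
\Phi_j\equiv-\kappa^{1+p^j}s^{1-p^{j+1}}\Nm\bigl(\xi\,\sigma^j(\xi)^t\bigr)=-xy^{p^j}\Nm\bigl(\xi\,\sigma^j(\xi)^t\bigr)\pmod p,
\]
where $\Nm$ denotes the sum of the $G$-translates of a matrix.

Every $(c_0,\dots,c_N)\in K^{N+1}$ is a sum of vectors $(xy^{p^j})_j$ with $x,y$ as above. To see this, choose $\zeta_0,\dots,\zeta_N\in k$ linearly independent over $\FF_p$. The Moore matrix $(\zeta_i^{p^j})$ is invertible over $k$. For $|y|\ge1$, the equations $\sum_ix_i(\zeta_iy)^{p^j}=c_j$ therefore have a solution with $|x_i|\le|y|^{-1}\max_j|c_j|$. This bound is less than $|y|^{-1/p}$ once $|y|$ is large. Terms with $x_i=0$ are omitted.

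So $\overline P$ contains each tuple whose $j$-th entry is a $K$-multiple of $\Nm(\xi\sigma^j(\xi)^t)$ and whose other entries vanish. For $j\ge1$ the monomials $\xi_v\xi_w^{p^j}$ are distinct, so the matrices $\xi\sigma^j(\xi)^t$ span all matrices. Since $G$ acts freely on $\Xi_0\times\Xi_0$, every invariant matrix is a norm. Hence $\overline P$ contains all tuples with $\Phi_0=0$.

It remains to obtain every value of $\Phi_0$. Let $A\in\Sym_{\Xi_0}(K)$ be invertible, and let $\kappa\ne0$ be close to $0$. Take $\Xi_1=\Xi_0$ and $C=[\kappa]\cdot1$, and let $\Theta$ be the entrywise Teichm\"uller lift of $-\kappa^2A^{-1}$. This block has $\Phi_0\equiv A$. Every element of $\Sym_{\Xi_0}(K)$ is a sum of two invertible ones, so the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degeneration}]
Choose $n\ge1$ with $F^nM+V^nM\subseteq p^mM$, and apply Lemma \ref{blocks} with $N=2n$. By adding a block with $C=0$, we may assume $|\Xi_1|\ge2$. Put
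\[
\Xi=\Xi_0\sqcup\Xi_1,\qquad T=\begin{pmatrix}0&C^t\\C&\Theta\end{pmatrix}.
\]
By \eqref{relation}, $D(T)$ has generators $e'$ and $e''$, indexed by $\Xi_0$ and $\Xi_1$, with relations
\[
ze'=C^te'',\qquad(z-\Theta)e''=Ce'.
\]
Let $e$ be the standard generators of $M$. In $M_K/p^m$ we have $\Phi e=T_0e=ze$. Hence
\[
e'\mapsto e,\qquad e''\mapsto(z-\Theta)^{-1}Ce
\]
defines a $G$-equivariant surjection $\phi:D(T)\to M_K/p^m$ of Dieudonn\'e modules. It kills the \'etale and multiplicative parts.

\smallskip\noindent\emph{The induced map on $D(T)^{\lo}/p^m$ is bijective.}
In $D(T)^{\lo}$ we can solve for $e''$. So the image of $e'$ generates this $\mathcal D$-module, and satisfies $ze'=\Phi e'$. Put $L=D(T)^{\lo}/VD(T)^{\lo}$. In $L/F^{n+1}L$ the relation reads $Fe'=T_0e'$. Thus $L/F^{n+1}L$ is a quotient of $M_K/VM_K$, and is killed by $F^n$. Since $F$ is nilpotent on $L$, we get $F^nL=0$, and so $\dim L\le|\Xi_0|$. By self-duality, $D(T)^{\lo}$ has $W(K)$-rank $2\dim L$. This is at most the rank $2|\Xi_0|$ of $M_K$, so the surjection is bijective.

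\smallskip\noindent\emph{It respects the pairings.}
Write $x\wedge y=x\otimes y-y\otimes x$. The pairing on any module $D(T)$ is dual to the tensor $\sum_ve_v\wedge Fe_v$. The local--local and ordinary parts are orthogonal, so this tensor is the sum of their dual tensors. It therefore suffices to show that $\phi\otimes\phi$ kills $\sum_ue''_u\wedge Fe''_u$.

We compute in the free $\mathcal D$-module on symbols $\epsilon_v$, for $v\in\Xi_0$. Its completed tensor square over $W(K)$ is the product of the modules $W(K)\,b_i\epsilon_v\otimes b_j\epsilon_w$. Put
\[
a=(z-\Theta)^{-1}C\epsilon,\qquad\beta=\sum_{u\in\Xi_1}a_u\wedge Fa_u,\qquad\psi=p^{-1}V\otimes V.
\]
We have $\psi(x\wedge Fx)=-x\wedge Vx$ and $za=\Theta a+C\epsilon$. Using the symmetry of $\Theta$, and then that of $\Phi_0$, we find
\[
(1-\psi)\beta=\sum_ua_u\wedge za_u=\sum_ua_u\wedge(C\epsilon)_u=\sum_v\bigl((\Phi-\Phi_0)\epsilon\bigr)_v\wedge\epsilon_v.
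\]
On the right, all coefficients with $|i-j|\le2n$ are divisible by $p^m$.

Fix $v,w$, and let $\beta_{i,j}\in W(K)$ be the coefficient of $b_i\epsilon_v\otimes b_j\epsilon_w$ in $\beta$. We have $Vb_{i+1}=pb_i$ for $i\ge0$, and $Vb_{i+1}=b_i$ for $i<0$. So for $|i-j|\le2n$,
\[
\beta_{i,j}-p^{\,c(i,j)}\sigma^{-1}(\beta_{i+1,j+1})\in p^mW(K),
\]
where $c(i,j)$ is $1$, $0$ or $-1$ according as none, one or both of $i,j$ are negative. If $\max(i,j)\ge0$, iterating toward larger indices gives $\beta_{i,j}\in p^mW(K)$. If $i,j<0$, we iterate $\beta_{i,j}\equiv p\,\sigma(\beta_{i-1,j-1})$ and reach the same conclusion.

Finally, the map $\epsilon\mapsto e$ to $M_K/p^m$ kills $b_i\epsilon_v$ whenever $|i|\ge n$. The remaining terms of $\beta$ have $|i-j|\le2n$. Hence $\beta$ maps to zero, as required.
\end{proof}

\subsection{Smoothing a graph of elliptic curves}\label{sec:graph}

Let $E$ be a supersingular elliptic curve over $k$, and let $\Xi$ be a finite free $G$-set with $|\Xi|\ge2$. Give $E^\Xi$ the product polarization and the permutation action of $G$.

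\begin{prop}\label{smoothing}
Let $\widetilde\Hs$ be a deformation of $E^\Xi[p^\infty]$ over $\OO=k[\![\varpi]\!]$, together with its polarization and $G$-action. There are an algebraically closed field $K'\supset\OO$ and a weakly ramified $G$-cover $Y\to X$ of smooth projective connected curves over $K'$ such that
\[
J_Y[p^\infty]^{\lo}\simeq(\widetilde\Hs_{K'})^{\lo},
\]
compatibly with $G$ and the polarizations. If $|G|$ is odd, the cover can be taken unramified, with $g_X$ any integer $\ge1+|\Xi|(|\Xi|-1)/|G|$.
\end{prop}

\begin{proof}
\emph{The family.} Let $\Delta$ be the following graph with vertex set $\Xi$. Its edges are those of two copies $\Delta_1,\Delta_2$ of the complete graph, together with $r\ge0$ further copies of one $G$-orbit of edges of the complete graph. The group $G$ acts on $\Delta$, preserving each copy. Put
\[
R=k[\![s_v,t_\alpha:v\in\Xi,\ \alpha\text{ an edge of }\Delta]\!],
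\]
with $G$ permuting the variables.

Let $\mathcal E/k[\![s]\!]$ be the universal deformation of $E$ in characteristic $p$, and let $\mathcal E_v/R$ be its pullback along $s\mapsto s_v$. Choose many disjoint sections of $\mathcal E$, with formal parameters. Since $G$ acts freely on $\Xi$, we can assign a section to each half-edge in a $G$-invariant way, so that distinct half-edges at a vertex get distinct sections. Sew the curves $\mathcal E_v$ along $\Delta$ with the parameters $t_\alpha$. The result is a stable curve $\mathcal Y/R$ with smooth generic fiber, and $G$ acts compatibly on $\mathcal Y$ and $R$. The abelian part of its Jacobian defines a $G$-equivariant map
\[
\mathcal P:\Spf R\to\Def
\]
to the deformation space of the polarized abelian variety $E^\Xi$ in characteristic $p$. This space is formally smooth, and its tangent space is the space of all symmetric $\Xi\times\Xi$ matrices.

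\smallskip\noindent\emph{The differential of $\mathcal P$.}
The matrix $d\mathcal P(\partial/\partial s_v)$ has just one nonzero entry, at $(v,v)$. Let $\alpha$ be an edge joining $v$ and $w$. We claim that $d\mathcal P(\partial/\partial t_\alpha)$ is supported on $\{v,w\}\times\{v,w\}$, and that its $(v,w)$-entry $c_\alpha$ is nonzero. Over the complex numbers this is classical \cite[Chapter III]{Fay}.

In the direction $\partial/\partial t_\alpha$ all other nodes persist. Separating them leaves constant copies of $E$, and a first order smoothing $Z$ of the genus two curve $Z_0=E\cup E$. The abelian part is therefore $\Pic^0(Z)\times E^{\Xi\smallsetminus\{v,w\}}$. This proves the assertion about the support.

Now consider the map from first order deformations of $Z_0$ to those of the polarized surface $E^2$. Both spaces have dimension three. The map is surjective, for the following reason. Given a polarized deformation $A$, the bundle $\OO(Z_0)$ lifts to $A$. Its section lifts too, because $H^1(E^2,\OO(Z_0))=0$. The zero locus $Z'\subset A$ is a deformation of $Z_0$, and $A\simeq A^\vee\to\Pic^0(Z')$ is an isomorphism, since it is one on the closed fiber. So the map is bijective. The deformations that preserve the node map onto the diagonal matrices. As $Z$ does not preserve the node, $c_\alpha\ne0$.

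The claim shows that the $G$-equivariant map
\begin{equation}\label{period}
\bigl(\mathcal P,(t_\alpha)_{\alpha\notin\Delta_1}\bigr):\Spf R\longrightarrow\Def\times\Spf k[\![t_\alpha:\alpha\notin\Delta_1]\!]
\end{equation}
is bijective on tangent spaces. Both sides are formally smooth, so it is an isomorphism.

\smallskip\noindent\emph{The curve $Y$.}
Let $R'=\OO[\![u_o]\!]$, with one variable for each $G$-orbit $o$ of edges outside $\Delta_1$. By the Serre--Tate theorem, $\widetilde\Hs$ gives a $G$-fixed $\OO$-point of $\Def$. Together with $t_\alpha=u_{G\alpha}$, it gives a $G$-fixed $R'$-point of the target of \eqref{period}. We obtain a $G$-invariant local homomorphism $R\to R'$. Thus $G$ acts over $R'$ on $\mathcal Y':=\mathcal Y\otimes_RR'$. The abelian part of the Jacobian of $\mathcal Y'$ has polarized $p$-divisible group $\widetilde\Hs_{R'}$. This identification is $G$-equivariant on the closed fiber, hence over $R'$ by rigidity of homomorphisms.

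Every $t_\alpha$ has nonzero image in $R'$. This is clear for $\alpha\notin\Delta_1$. For $\alpha\in\Delta_1$, let $\alpha'$ be the edge of $\Delta_2$ with the same endpoints $v,w$, and let $o=G\alpha'$. No other edge of $o$ has these endpoints. The vector $\partial/\partial u_o$ at the closed point is killed by $d\mathcal P$. Taking the $(v,w)$-entry gives $c_\alpha\,\partial t_\alpha/\partial u_o+c_{\alpha'}=0$, so $t_\alpha\ne0$.

The geometric generic fiber $Y$ of $\mathcal Y'$ is therefore smooth and connected. By \S\ref{sec:facts}, the local--local part of $J_Y[p^\infty]$ is as claimed.

\smallskip\noindent\emph{Ramification.}
An element $g\ne1$ of $G$ moves every component of the closed fiber. So it can only fix a node, and it must then exchange the two branches. In that case $g^2$ fixes a vertex, so $g^2=1$. At such a node $g$ exchanges $x$ and $y$ in $R'[\![x,y]\!]/(xy-t_\alpha)$, and its fixed scheme has ring $R'[x]/(x^2-t_\alpha)$.

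The fixed scheme of $g$ in $\mathcal Y'$ is proper with finite closed fiber. It is thus the disjoint union of these rank two schemes. So $G$ acts faithfully on $Y$, and every fixed point of $g$ has multiplicity at most $2$. This says that $Y\to X:=Y/G$ is weakly ramified.

If $|G|$ is odd, there are no fixed points. Since $g_Y-1$ is the number of edges of $\Delta$, we then have $g_X=1+|\Xi|(|\Xi|-1)/|G|+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{weak}, each of (ii) and (iii) implies (i). Assume (i). Let $M$ be the Dieudonn\'e module of $\Hs$, take $m$ as in Lemma \ref{determined}, and take $\Xi$ and $T$ as in Proposition \ref{degeneration}.

The entries of $T$ are Teichm\"uller lifts of elements in the maximal ideal of the valuation ring $\OO\simeq k[\![\varpi]\!]$ of a finite extension of $k(\!(\tau)\!)$. Define a display over $\OO$ as follows. It has symplectic basis $e_v,f_v$. The summand $P_0$ is spanned by $e$, the summand $P_1$ is spanned by $l:=Te-f$, and
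\[
Fe=f,\qquad F_1l=e.
\]
The summands are Lagrangian, and the bases $e\cup l$ and $f\cup e$ have the same Gram matrix, which is integral. So the pairing is a principal polarization of the display, and $G$ preserves it.

The closed fiber is $D(0)$, which is the polarized Dieudonn\'e module of $E^\Xi$. Indeed, the local--local Dieudonn\'e module of rank two is unique. Its principal polarizations differ by elements of $\ZZ_p^\times$, and these are determinants of automorphisms.

Our display is thus nilpotent modulo each power of $\varpi$. Lau's equivalence gives compatible $p$-divisible groups over the rings $\OO/\varpi^i$, and hence a polarized equivariant deformation $\widetilde\Hs$ of $E^\Xi[p^\infty]$ over $\OO$. Since $W(\OO)=\varprojlim W(\OO/\varpi^i)$, its display is the given one. In particular, $\widetilde\Hs_K$ has Dieudonn\'e module $D(T)$.

Apply Proposition \ref{smoothing}, and embed $K$ in $K'$ over $\OO$. We get a cover $Y\to X$ over $K'$ and a closed immersion
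\[
\Hs[p^m]_{K'}\hookrightarrow J_Y[p^m]
\]
onto the local--local part, compatible with $G$ and the pairings. Spread out $Y$, the $G$-action and this immersion over a finitely generated $k$-subalgebra of $K'$. After enlarging it, we may assume that all geometric fibers are smooth and connected, with the same $p$-rank as $Y$. We may also assume that the fixed scheme of each $g\ne1$ is a disjoint union of finite flat schemes of rank at most two, and is empty if $|G|$ is odd.

Let $Y_0$ be the fiber at a $k$-point. Comparing orders shows that $\Hs[p^m]\simeq J_{Y_0}[p^m]^{\lo}$. By Proposition \ref{weak} and Lemma \ref{determined}, we conclude that $\Hs\simeq J_{Y_0}[p^\infty]^{\lo}$. This proves (ii), and (iii) when $|G|$ is odd.
\end{proof}

\subsection{Towers}

\begin{proof}[Proof of Theorem \ref{C}]
For (i), we may increase $n$ so that $\Gamma_n$ lies in the Frattini subgroup of $\Gamma$. Theorem \ref{B} realizes $M/I_nM$ by an unramified $\Gamma/\Gamma_n$-cover of some curve $X_0$. The maximal pro-$p$ quotient of $\pi_1(X_0)$ is free, so its surjection onto $\Gamma/\Gamma_n$ lifts to $\Gamma$. The lift is surjective by the choice of $n$. It defines the required tower, by control.

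For (ii), write $\Omega=k[\![x]\!]$ and $\overline M=M/pM$. Take a tuple $e$ as in Lemma \ref{transversal}. In $\overline M$, put $f=Fe$ and $l=Ve=Ae+Bf$. Then $B$ is invertible, and $\det A\ne0$ by hypothesis. So $f\cup l$ is a basis of $\overline M[1/x]$, and
\[
Vf=Fl=0,\qquad Ff=-\sigma(B^{-1}A)f,\qquad Vl=\sigma^{-1}(A)l,\qquad e=A^{-1}(l-Bf).
\]
Apply (i) with $n$ large, and lift $e$ to $\overline M{}':=\D^{\lo}/p\D^{\lo}$. We obtain $e',f',l'$ satisfying the same relations, with matrices $A'$ and $B'$ as close to $A$ and $B$ as we wish.

Sufficiently close matrices in $\mathrm{GL}_h(k(\!(x)\!))$ are $\sigma$-conjugate by a matrix close to $1$, and likewise for $\sigma^{-1}$. This follows from the iteration in Lemma \ref{determined}, with $p$, $\uu$ and $\exp(Y)$ replaced by $x$, $\mathrm M_h(k[\![x]\!])$ and $1+Y$. Hence there is an isomorphism $\overline M{}'[1/x]\to\overline M[1/x]$ commuting with $F$ and $V$, given by $f'\mapsto U_1f$ and $l'\mapsto U_2l$ with $U_1,U_2$ close to $1$. It sends $e'$ to $(A')^{-1}(U_2l-B'U_1f)$. For $n$ large, it therefore sends $e'\cup f'$ to a tuple congruent to $e\cup f$ modulo $x\overline M$. So it maps $\overline M{}'$ onto $\overline M$.
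\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
We may extend $k$ to its algebraic closure. For the filtration by powers of the maximal ideal, $\gr\Omega=k[x_1,\dots,x_d]$ \cite[Theorem 7.24]{DDMS}. Counting dimensions gives $\gr\Omega_n=\gr\Omega/(x_1^{p^n},\dots,x_d^{p^n})$.

Let $N$ be the largest quotient of $\D^{\lo}$ killed by $J$, and let $r$ be its $\Omega$-rank. By control, $\log_p|\Gs_n^{\lo}[J]|=\dim\Omega_n\otimes_\Omega N$. The asymptotic formula is now the usual estimate of Harris \cite{Harris}, whose short proof in this setting we recall. For $f\ne0$, passing to graded rings gives $\dim\Omega_n/\Omega_nf=O(p^{(d-1)n})$. The same bound follows for every finitely generated torsion module. Finally, each of $N$ and $\Omega^r$ maps to the other with torsion cokernel.

For the lower bound we may take $J=(F,V)$. By Lemma \ref{transversal}, $N$ has a square presentation. Removing unit entries gives one of size $a=a(X_0)$, with entries in the maximal ideal. The resulting endomorphism of $\Omega_n^a$ raises the filtration degree. Its kernel, and so its cokernel, has dimension at least $a\dim\gr^j\Omega_n$ for every $j$. There are at most $dp^n$ nonzero graded pieces, so one of them has dimension at least $p^{(d-1)n}/d$.

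To obtain $r=0$, choose $g\in\Gamma\smallsetminus\Gamma_1$ and apply Theorem \ref{C} to $D(g+g^{-1}-2)$ with $n=1$. Then $N=\Omega/\Omega f$ for some $f$. We have $f\ne0$, since $g+g^{-1}-2\ne0$ in $\Omega_1$.

To obtain $r>0$, pull back any unramified $\Gamma$-tower along a ramified $\ZZ/p\ZZ$-cover $X_0'\to X_0$ with large ramification breaks. The lower bound of \cite[Theorem 1.1]{BC} is a sum of local terms, each of which is at least $1$ when the break is large. The cover $X_n'\to X_n$ has at least $p^{dn}$ branch points, with the same breaks. Hence $a(X_n')\ge p^{dn}$.
\end{proof}

Let $p$ be odd and let $\Gamma=\ZZ_p^d$ have generators $g_i$. We use the coordinates $x_i=g_i-g_i^{-1}$. Then $\Lambda=W[\![x_1,\dots,x_d]\!]$ and $x_i^*=-x_i$, and $\Omega_n=\Omega/(x_1^{p^n},\dots,x_d^{p^n})$.

\begin{proof}[Proof of Corollary \ref{anumbers}]
Put $N=\D^{\lo}/(F,V)\D^{\lo}$, so that $a(X_n)=\dim\Omega_n\otimes_\Omega N$.

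For (i), boundedness means that $N\simeq\bigoplus\Omega/x^{m_i}$, and then $a(X_n)=\sum\min(m_i,p^n)$. Take $p^n>\max m_i$. By Proposition \ref{normal}, $N$ is the cokernel of a Hermitian matrix over $\Omega_n$. Any Hermitian lift to $\Omega$ has the same cokernel. Such a matrix is congruent to an orthogonal sum of matrices $x^jU_j$, with $U_j$ invertible and $U_j^*=(-1)^jU_j$. For odd $j$ the reduction of $U_j$ is alternating, so $U_j$ has even size.

Conversely, let $T$ be the orthogonal sum of a matrix $(x^j)$ for each even $j$ in the list, and a matrix $\left(\begin{smallmatrix}0&x^j\\-x^j&0\end{smallmatrix}\right)$ for each pair of equal odd entries $j$. Apply Theorem \ref{C}(ii) to $D(T)$.

For (ii), lift $f$ to an even series $\tilde f\in\Lambda$, and apply Theorem \ref{C}(i) to $D(\tilde f)$ with $n$ large. By Lemma \ref{transversal}, $N=\Omega/(f')$ for some $f'$. After multiplying $f'$ by a unit, we may assume that $f'=f$ in $\Omega_n$. An isolated hypersurface singularity is determined up to isomorphism by a finite jet of its equation \cite{BGM}. So $\Omega/(f')\simeq\Omega/(f)$ as $k$-algebras. The Frobenius powers of the maximal ideal are intrinsic, and their colengths therefore agree at every level.
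\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
For (i), let $\mathcal C$ be the Cartier operator and put $B=\ker(\mathcal C:F_*\Omega^1_X\to\Omega^1_X)$. Then $a(X)=h^0(B)$. Since $\pi:Y\to X$ is \'etale, $a(Y)=h^0(B\otimes\pi_*\OO_Y)$. The bundle $\pi_*\OO_Y$ is an extension of $\OO_X$ by itself, with a Frobenius-fixed class $\xi\in H^1(\OO_X)$. Hence
\[
a(Y)=2a(X)-\operatorname{rank}\bigl(\xi:H^0(B)\to H^1(B)\bigr).
\]
The pairing $\{df,df'\}=\mathcal C(f\,df')$ from $B\otimes B$ to $\Omega^1_X$ is perfect \cite[\S4]{Ray}. By Serre duality, the rank above is that of the bilinear form $\langle\xi,\{\cdot,\cdot\}\rangle$ on $H^0(B)$. In characteristic $2$ we have $\mathcal C(f\,df)=df$. So for $\eta\in H^0(B)$,
\[
\langle\xi,\{\eta,\eta\}\rangle=\langle\xi,\eta\rangle=\langle F\xi,\eta\rangle=\langle\xi,\mathcal C\eta\rangle^2=0.
\]
The form is alternating, so its rank is even, and so is $a(Y)$. On the other hand, if $g$ generates $\ZZ/2\ZZ$, then $D(1+g)$ is local--local with $a$-number $1$. For related restrictions when $J_X[2]^{\lo}$ is superspecial, see \cite{CU}.

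For (ii), choose algebraically independent $c_1,c_2,\ldots\in k$, and put $f=x_2^2-\sum_{i\ge1}c_ix_1^{2i}$. Suppose that an unramified tower has $\D^{\lo}\simeq D(\tilde f)$, for an even lift $\tilde f$. The curve $X_0$ descends to an algebraically closed subfield $k_0$ of finite transcendence degree. So does the whole tower, since the fundamental group of a proper curve is unchanged by extension of algebraically closed fields. The annihilator $(f)$ of $\D^{\lo}/(F,V)\D^{\lo}$ then has a generator in $k_0[\![x_1,x_2]\!]$. By the uniqueness in Weierstrass preparation, every $c_i$ lies in $k_0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BC]{BC} J. Booher and B. Cais, \emph{$a$-numbers of curves in Artin--Schreier covers}, Algebra Number Theory \textbf{14} (2020).

\bibitem[BGM]{BGM} Y. Boubakri, G.-M. Greuel and T. Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. \textbf{25} (2012).

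\bibitem[Cai]{Cais} B. Cais, \emph{Iwasawa Dieudonn\'e theory of function fields}, arXiv preprint, July 2022.

\bibitem[CL]{CL} B. Cais and D. Lewis, \emph{Unramified geometric Iwasawa theory of function fields}, arXiv:2609.17975.

\bibitem[CU]{CU} B. Cais and D. Ulmer, \emph{$p$-torsion for unramified Artin--Schreier covers of curves}, arXiv:2307.16346.

\bibitem[Cre]{Crew} R. Crew, \emph{\'Etale $p$-covers in characteristic $p$}, Compositio Math. \textbf{52} (1984).

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[FvdG]{FvdG} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

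\bibitem[HM]{HM} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. \textbf{214} (1993).

\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}, J. Algebra \textbf{212} (1999).

\bibitem[Har]{Harris} M. Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979); correction, ibid. \textbf{121} (2000).

\bibitem[IN]{IN} Y. Ihara and H. Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. \textbf{487} (1997).

\bibitem[Jen]{Jensen} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem[K\"oc]{Kock} B. K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004).

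\bibitem[Lau]{Lau} E. Lau, \emph{Smoothness of the truncated display functor}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[Nak]{Nak} S. Nakajima, \emph{Equivariant form of the Deuring--\v Safarevi\v c formula for Hasse--Witt invariants}, Math. Z. \textbf{190} (1985).

\bibitem[Oda]{Oda} T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969).

\bibitem[Pri]{Pries} R. Pries, \emph{Some cases of Oort's conjecture about Newton polygons of curves}, Nagoya Math. J., doi:10.1017/nmj.2024.23.

\bibitem[Ray]{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem[Vas]{Vasiu} A. Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006).

\bibitem[Wan]{Wan} D. Wan, \emph{Class numbers and $p$-ranks in $\ZZ_p^d$-towers}, J. Number Theory \textbf{203} (2019).

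\bibitem[Zin]{Zink} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002).

\end{thebibliography}

\end{document}
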